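\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\Zsf{\mathsf{Z}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\Cov{\mathsf{Cov}}
\newcommand\PCM{\mathsf{PCM}}
\newcommand\Vrm{\mathrm{V}}
\newcommand\Lrm{\mathrm{L}}
\newcommand\Krm{\mathrm{K}}
\newcommand\OD{\mathrm{OD}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Gbb{\mathbb{G}}
\newcommand\Cbb{\mathbb{C}}
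\newcommand\Sbb{\mathbb{S}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\rest{\mathord{\upharpoonright}}
\newcommand\seq[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Prik}{Pr}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\title{Tightness in fragments of ZF and measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Distinct extensions of $\ZF$ are never bi-interpretable; that is, $\ZF$ is tight. Freire and Williams raised the problem of whether tightness is lost when one keeps full Separation but only a fragment of Replacement. We show that the answer is equivalent to the consistency of a large cardinal axiom. Let $\ZF_n$ be Zermelo set theory plus $\Sigma_n$-Collection. Then $\ZF_n$ fails to be tight for every $n$ if and only if $\ZFC$ is consistent with a proper class of measurable cardinals. In one direction we use Prikry forcing to build bi-interpretable transitive models of $\ZF_n$ with different theories. In the other we prove, without the axiom of choice, that for large $n$ a weak consequence of the covering lemma makes $\ZF_n$ solid.
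\end{abstract}

\maketitle

\section{Introduction}

Inner models and forcing provide many interpretations between extensions of $\ZF$, but these interpretations cannot be undone. Two theories are \emph{bi-interpretable} if each interprets the other and both composite interpretations are definably isomorphic to the identity. Visser \cite{Visser} found that this never happens for distinct extensions of Peano arithmetic, and Enayat \cite{Enayat} isolated the properties involved.

\begin{definition*}
A theory is \emph{tight} if any two bi-interpretable extensions of it, in its own language, prove the same sentences. It is \emph{semantically tight} if any two of its models which are bi-interpretable are isomorphic.
\end{definition*}

\begin{definition*}
A theory is \emph{solid} if the following holds of all its models $M$, $N$, $M^*$. If $M$ interprets $N$ and $N$ interprets $M^*$, with parameters, and $M$ defines an isomorphism $M\cong M^*$, then $M$ defines an isomorphism $M\cong N$.
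\end{definition*}

Solid theories are semantically tight, and semantically tight theories are tight.

\begin{theorem*}[Enayat]
$\ZF$ is solid.
\end{theorem*}

Enayat asked how much of $\ZF$ is needed for this. Freire and Hamkins \cite{FH} showed that neither Zermelo set theory $\Zsf$ nor $\ZFC$ without Powerset is tight. Freire and Williams \cite{FW} showed that restricting Comprehension destroys tightness in class theory and second-order arithmetic. They proposed that the corresponding result for $\ZF$ should come from bi-interpretable models of $\Zsf$ with fragments of Replacement, and they left this open. So let
\[
\ZF_n=\Zsf+\Sigma_n\text{-Collection},
\]
where Separation is \emph{not} restricted. This theory proves $\Sigma_n$-Replacement, and $\ZF$ is the union of the $\ZF_n$.

Later work has approached the problem from both sides. Enayat and {\L}e{\l}yk \cite{EL,EL2} proved that the $\Pi_n$ consequences of $\ZF$ are not tight, and Glazer and Meadows \cite{GM} obtained non-tightness for many theories of bounded complexity with full $\in$-induction added. Like \cite{FW}, these papers use models which define a map from $\omega$ onto their universe. A model of full Separation cannot do that. On the positive side, Gruza, Ko{\l}odziejczyk and {\L}e{\l}yk \cite{GKL} constructed solid proper subtheories of the standard theories, by disjunctive axiomatizations. And Glazer has sketched a proof that $\Zsf$ becomes solid on adding Choice and the axiom that every set lies in some $\Vrm_\alpha$. See \cite[Section 4]{EL2}, where the case without Choice is listed as open.

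We settle the problem for the hierarchy $\ZF_n$. Write $\PCM$ for the assertion that there is a proper class of measurable cardinals.

\begin{maintheorem}\label{main:equiv}
The following are equivalent.
\begin{enumerate}
\item $\ZFC+\PCM$ is consistent.
\item No $\ZF_n$ is tight.
\item No $\ZF_n$ is semantically tight.
\item No $\ZF_n$ is solid.
\end{enumerate}
\end{maintheorem}

Thus the picture proposed in \cite{FW} is correct if $\ZFC+\PCM$ is consistent, and establishing it requires exactly that hypothesis. The theorem has two halves. For the first, let $\Cov$ be the following sentence: for every ordinal $\kappa$ there is a set $Y$ such that every function $\kappa\to\Ord$ is ordinal definable from some member of $Y$.

\begin{maintheorem}\label{main:solid}
For all sufficiently large $n$, the theory $\ZF_n+\Cov$ is solid, and so is $\ZF_n$ plus ``$0^\sharp$ does not exist''. If $\ZFC+\PCM$ is inconsistent then $\ZF$ proves $\Cov$.
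\end{maintheorem}

\begin{maintheorem}\label{main:models}
Fix $n$ and assume $\ZFC+\GCH+\Vrm=\HOD+\PCM$. In a set-forcing extension there are transitive sets $M_0,M_1\models\ZF_n$ which have the same ordinals, are bi-interpretable without parameters, and are not elementarily equivalent.
\end{maintheorem}

Several ingredients of our construction have well-known ancestors. The systems of torsors in Section~\ref{sec:systems} are an infinite form of the graphs of Cai, F\"urer and Immerman \cite{CFI}, and the sets they generate resemble Monro's hierarchy \cite{Monro}. We code by failures of $\GCH$, following McAloon \cite{McAloon}, and we obtain elementary chains by Robinson's method of existential closure \cite{Robinson}.

Section~\ref{sec:review} collects background, and Section~\ref{sec:covering} proves Main Theorem~\ref{main:solid}. In Section~\ref{sec:semantic} we build $M_0$ and $M_1$ and bi-interpret them with parameters. In Section~\ref{sec:nontight} we separate their theories and remove the parameters. Section~\ref{sec:final} lists some questions.

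\section{Review of interpretations and Prikry forcing}\label{sec:review}

For us $\Zsf$ includes Foundation and omits Choice. If $N$ is a model of set theory then $N|\alpha$ is the $\alpha$th level of its cumulative hierarchy. Definability allows parameters unless we say otherwise, and interpretations may translate equality as a congruence. Interpretations between theories have no parameters.

We use two general facts about a bi-interpretation between transitive models. First, any relation on one model which is definable in the other is already definable in the first. Second, the two isomorphisms involved are unique, since transitive structures are rigid. So if the interpretations are parameter-free then the isomorphisms are too: quantify over all parameters for which the defining formula gives an isomorphism.

Forcing over ill-founded models is understood as in \cite[Section 2]{FW}. For standard facts on forcing and symmetric extensions see \cite{Jech}.

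\begin{lemma}\label{lem:intersect}
Let $N\subseteq N'$ be transitive models of $\ZF$, and let $G$ be generic over $N'$ for a poset in $N$. If $X\in N'\cap N[G]$ and $X\subseteq N$, then $X\in N$.
\end{lemma}

\begin{proof}
Take a name $\dot X\in N$ for $X$ and a condition $p$ forcing $\dot X=\check X$ over $N'$. Then $X=\{x: p\Vdash\check x\in\dot X\}$, and atomic forcing is absolute.
\end{proof}

Let $D$ be a set of measurable cardinals containing none of its limit points. Suppose each $\kappa\in D$ is given a normal measure and a final segment $I_\kappa\subseteq\kappa$, with the $I_\kappa$ pairwise disjoint. A condition in the generalized Prikry forcing $\Prik(D)$ is a pair $(s,\vec A)$, where the stem $s$ is a finite subset of $\bigcup I_\kappa$ and each $A_\kappa\subseteq I_\kappa$ has measure one and lies above $s\cap I_\kappa$. One extends a condition by moving finitely many points of the $A_\kappa$ into $s$ and shrinking the $A_\kappa$. We identify a generic with the union of its stems, which meets each $I_\kappa$ in order type $\omega$. The following facts are standard \cite{Magidor,Fuchs}.
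\begin{enumerate}[(P1)]
\item If $D$ is the disjoint union of $D_0$ and $D_1$ then $\Prik(D)\cong\Prik(D_0)\times\Prik(D_1)$.
\item $\Prik(D)$ preserves cardinals and $\GCH$. It adds no sets of rank below $\min D$, even over an extension by a forcing of size less than $\min D$.
\item Exchanging stems is an isomorphism between the cones below $(s,\vec A)$ and $(t,\vec A)$. Hence finite modifications of a generic are generic.
\end{enumerate}

\section{Tightness in set theory with covering}\label{sec:covering}

Fix the usual definable function $D$ such that $\{D(\xi,y):\xi\in\Ord\}$ is the class of sets ordinal definable from $y$. Put $\OD(Y)=\{D(\xi,y):\xi\in\Ord,\ y\in Y\}$.

In this section $n$ is so large that $\ZF_n$ proves a certain finite list of theorems of $\ZF$. The list says that every set lies in some $\Vrm_\alpha$, that set structures have satisfaction relations, and that prewellorders have ordinal lengths. It also contains the closure properties of ordinal definability used below, and the following bounding principle:
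\begin{equation}\label{eq:bound}
\forall a\,\forall Y\,\exists\eta\ \ a\cap\OD(Y)\subseteq\{D(\xi,y):\xi<\eta,\ y\in Y\}.
\end{equation}
The list does not depend on the formulae or interpretations to be considered.

\subsection{Definable classes are almost ordinal definable}

In $\ZF$, reflection makes every definable set ordinal definable. With $\Cov$ most of this survives the loss of reflection.

\begin{lemma}\label{lem:almostOD}
Let $N\models\ZF_n+\Cov$ and let $\phi(x_1,\dots,x_k)$ be a formula. In $N$ there is a set $Y$ such that, for every $\alpha$, the set $\phi_\alpha=\{\bar x\in\Vrm_\alpha^k:\phi(\bar x)\}$ belongs to $\OD(Y)$.
\end{lemma}

\begin{proof}
If $N\models\ZF$, use reflection. Otherwise some definable map from a set to the ordinals is unbounded. The prewellorder it induces is a set by Separation. Passing to its length, we get an ordinal $\kappa$ and a definable increasing cofinal map $f:\kappa\to\Ord$. Let $Y_0$ witness $\Cov$ for $\kappa$.

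We induct on $\phi$. Atomic formulae and negations are immediate, and for a conjunction we take the product of the two sets $Y$. Suppose $\phi$ is $\exists w\,\psi(\bar x,w)$ and $Y$ works for $\psi$. Given $\alpha$, put
\[
A_i=\{\bar x\in\Vrm_\alpha^k:\exists w\in\Vrm_{\max(\alpha,f(i))}\ \psi(\bar x,w)\}\qquad(i<\kappa).
\]
Each $A_i$ is in $\OD(Y)$, and $\phi_\alpha=\bigcup_i A_i$. Let $s(i)$ be the least $\xi$ such that $A_i=D(\xi,y)$ for some $y\in Y$. By \eqref{eq:bound} these ordinals are bounded, so $s$ is a set by Separation. So is $R=\{(i,y)\in\kappa\times Y:D(s(i),y)=A_i\}$. Now
\[
\phi_\alpha=\bigcup\{D(s(i),y):(i,y)\in R\}
\]
is ordinal definable from $s$ and $R$, and $s\in\OD(Y_0)$. Hence $Y_0\times\Pcal(\kappa\times Y)$ works for $\phi$.
\end{proof}

\begin{corollary}\label{cor:range}
In a model of $\ZF_n+\Cov$, the range of any definable function on a set is contained in some $\OD(Y)$.
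\end{corollary}

\begin{proof}
If $\phi(x,w,p)$ defines the function, its value at $x$ is ordinal definable from $x$, $p$ and a large enough $\phi_\alpha$.
\end{proof}

\subsection{Solidity of \texorpdfstring{$\ZF_n+\Cov$}{ZFn + Cov}}

As in Enayat's proof for $\ZF$ (see also \cite{ELM}), we compare two models rank by rank. Without Replacement the partial isomorphisms need not be sets, and their definitions threaten to grow in complexity at every step. Corollary~\ref{cor:range} lets us reset the complexity.

\begin{lemma}\label{lem:compare}
Let $N\models\ZF_n+\Cov$ interpret $P\models\ZF_n$. Suppose every $N$-definable subclass of a set of $P$ is a set of $P$. Then $P$ is $N$-definably isomorphic to $N$ or to some $N|\beta$.
\end{lemma}

\begin{proof}
Work in $N$. By Scott's trick we may assume that equality in $P$ is true equality. Both models satisfy $\in$-induction for $N$-definable classes, so definable isomorphisms between levels of $P$ and levels of $N$ are unique and extend one another.

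Let $\alpha$ be an ordinal of $P$. Regard $P|\alpha$ as a class of $N$, and suppose it is contained in $\OD(Y)$. For $x$ in this class let $o(x)$ be the least $\xi$ such that $x=D(\xi,y)$ for some $y\in Y$. Put
\[
i_{\alpha,Y}(x)=\big\langle\,\ot\{o(x'):x'\in P|\alpha,\ o(x')<o(x)\},\ \{y\in Y:x=D(o(x),y)\}\,\big\rangle.
\]
This map is injective and is defined uniformly from $\alpha$ and $Y$. Call $\alpha$ \emph{matched} if there are such a $Y$, an ordinal $\beta$, and an injective set function $k$ on $N|\beta$ such that $k^{-1}\circ i_{\alpha,Y}$ is an isomorphism $P|\alpha\to N|\beta$. This is a first-order property of $\alpha$.

We claim that $\alpha$ is matched whenever there is an isomorphism $j:N|\beta\to P|\alpha$ definable by any formula at all. Corollary~\ref{cor:range} supplies $Y$. The prewellorder of $N|\beta$ induced by $o\circ j$ is a set, of length $\tau$ say. Then $k=i_{\alpha,Y}\circ j$ maps $N|\beta$ into $\tau\times\Pcal(Y)$, so it is a set by Separation. This proves the claim.

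Suppose $\alpha$ is the least unmatched ordinal. It is not $0$. It is not a successor, because Separation in the two models extends a definable isomorphism of levels to their power sets. So $\alpha$ is a limit, and the union of the earlier isomorphisms is a definable isomorphism of $P|\alpha$ with a level of $N$ or with $N$ itself. In the first case $\alpha$ is matched. In the second, the satisfaction relation of $P|\alpha$ gives a definition of truth for $N$ in $N$, contrary to Tarski's theorem. Thus every $\alpha$ is matched, and we take the union of the isomorphisms.
\end{proof}

\begin{theorem}\label{thm:solid}
$\ZF_n+\Cov$ is solid.
\end{theorem}

\begin{proof}
Let $M,N,M^*$ be as in the definition. An $N$-definable subclass of $M^*$ pulls back to an $M$-definable subclass of $M$. So Separation in $M$ shows that Lemma~\ref{lem:compare} applies with $P=M^*$. If $M^*$ were definably isomorphic to some $N|\beta$, then $N$ would define truth for $M^*$ and $M$ would define its own truth. Hence $N$ defines an isomorphism $N\cong M^*$, and $M$ defines an isomorphism $N\cong M$.
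\end{proof}

\subsection{The strength of a failure of covering}

We use the following case of Mitchell's extension of the Dodd--Jensen covering lemma \cite{Mitchell84,Mitchell10}.

\begin{theorem}[Mitchell]\label{thm:mitchell}
Assume $\ZFC$ and that no inner model has an inaccessible limit of measurable cardinals. Then the core model $\Krm$ exists, has a well-order definable without parameters, and is unchanged by set forcing. If the measurable cardinals of $\Krm$ are bounded by $\mu$, then there is a system of indiscernibles $C\in\Vrm_{\mu+\omega}$ such that every set $x$ of ordinals is contained in some $y\in\Krm[C]$ with $|y|\le|x|+\aleph_1$.
\end{theorem}

\begin{proposition}\label{prop:cov}
$\ZF$ proves that $\Cov$ holds if $0^\sharp$ does not exist. Every model of $\ZF+\neg\Cov$ interprets a model of $\ZFC+\PCM$.
\end{proposition}

\begin{proof}
Work in $\ZF$. If some $\Lrm[A]$, for $A$ a set of ordinals, has an inaccessible limit of measurables, then a level of it satisfies $\ZFC+\PCM$. Suppose there is no such $A$, and let $\Krm$ be the core model of $\HOD$. If $\Krm\models\PCM$ we are again done. So suppose its measurables are bounded by $\mu$. We prove $\Cov$.

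Fix an infinite $\kappa$, and let $\theta$ be the Hartogs number of $\kappa+\omega_1$. A function $\kappa\to\Ord$ is coded by a set $x$ of ordinals of size at most $|\kappa|$. By Vop\v enka's theorem $\HOD[x]$ is a set-generic extension of $\HOD$, so its core model is $\Krm$. Apply Theorem~\ref{thm:mitchell} there to get $C$ and $y\supseteq x$. Then $y$ is ordinal definable from $C$, and $x$ is determined by $y$ and a subset of $\ot(y)<\theta$. So $\Vrm_{\mu+\omega}\times\Pcal(\theta)$ witnesses $\Cov$ for $\kappa$.

If $0^\sharp$ does not exist, argue in the same way with Jensen's covering lemma in $\Lrm[x]$.
\end{proof}

Each theorem of $\ZF$ is a theorem of some $\ZF_n$, and extensions of solid theories are solid. So Theorem~\ref{thm:solid} and Proposition~\ref{prop:cov} prove Main Theorem~\ref{main:solid}.

\section{Semantic non-tightness in set theory}\label{sec:semantic}

For the next two sections fix $n$ and work over $\Vrm\models\ZFC+\GCH+\Vrm=\HOD+\PCM$.

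Here is the plan. Each model $M_\epsilon$ is generated over a common inner model $W$ by a set $E_\epsilon$, which is a system of torsors indexed by two copies of a well-founded forest. The only difference between $E_0$ and $E_1$ is which copy carries some extra data, called marks. We can interpret $M_\epsilon$ from $W$ and any class isomorphic to $E_\epsilon$. Both models define a class $T$, spread cofinally through the ranks, which is a copy of the system with all marks present. Adding and subtracting $T$ moves the marks from one copy of the forest to the other, and this gives the interpretations. Separation holds because each formula sees only finitely many layers of the isomorphism between $T$ and $E_\epsilon$. Prikry sequences allow $T$ to be definable while Collection holds for $\Sigma_n$ formulae.

\subsection{Systems of torsors}\label{sec:systems}

A \emph{node} is a triple $\sigma=(k,\epsilon,s)$ with $2\le k<\omega$, $\epsilon<2$ and $s\in\omega^{\le k}$. Its \emph{height} is $k-|s|$. Nodes of height $0$ are \emph{leaves}, and the others are \emph{inner}. The \emph{children} of an inner node $(k,\epsilon,s)$ are the nodes $(k,\epsilon,s^\frown i)$. The nodes $(k,\epsilon,\emptyset)$ are the \emph{$\epsilon$-roots}. Note that only finitely many roots have height below a given bound. Let $\theta$ be the involution which changes $\epsilon$. A \emph{bush} is a finite set of inner nodes closed under taking parents.

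Choose primes $p_\sigma=p_{\theta\sigma}$, otherwise distinct. Let $A_\sigma$ be the group of rationals whose denominators are prime to $p_\tau$ for $\tau=\sigma$ and for all ancestors $\tau$ of $\sigma$. Then $A_{\theta\sigma}=A_\sigma$, and the following hold.
\begin{enumerate}[(A1)]
\item If $\tau$ is a child of $\sigma$ then $A_\tau\subseteq A_\sigma$. Each $q\in A_\sigma$ belongs to $A_\tau$ for all but finitely many children $\tau$.
\item If neither $\tau$ nor $\theta\tau$ is $\eta$ or an ancestor of $\eta$, then every homomorphism $A_\eta\to A_\tau$ is zero.
\end{enumerate}
For (A2), observe that $A_\eta$ is $p_\tau$-divisible while $A_\tau$ has no nonzero $p_\tau$-divisible subgroup. We will not need (A2) until Section~\ref{sec:nontight}.

Let $B_\sigma$ be the direct sum of the $A_\tau$ over the children $\tau$ of $\sigma$, so $B_\sigma=0$ at a leaf. For $b\in B_\sigma$ let $\Sigma b\in A_\sigma$ be the sum of its coordinates. A \emph{flow} is an element $\gamma=\seq{\gamma_\sigma}$ of $\prod_\sigma B_\sigma$. If $\tau$ is a child of $\sigma$ we write $\gamma(\tau)$ for $\gamma_\sigma(\tau)$, and we put $\gamma(\rho)=0$ for roots $\rho$. The \emph{boundary} of $\gamma$ is given by
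\[
\partial\gamma(\tau)=\gamma(\tau)-\Sigma\gamma_\tau\in A_\tau.
\]
Let $\Gamma=\bigoplus_\sigma B_\sigma$ be the group of finite flows. For a set $F$ of nodes let $\Gamma_F=\{\gamma\in\Gamma:\gamma_\sigma=0\text{ for all }\sigma\in F\}$. We write $q1_\tau$ for the flow with value $q$ at $\tau$ and $0$ elsewhere. Its boundary is $q$ at $\tau$, is $-q$ at the parent of $\tau$, and vanishes elsewhere.

\begin{definition}
A \emph{system} consists of a $B_\sigma$-torsor $C_\sigma$ for each node $\sigma$, that is, a nonempty set with a free transitive action of $B_\sigma$, together with functions $\ch_\tau:C_\sigma\times C_\tau\to A_\tau$ for each node $\tau$ with parent $\sigma$, such that
\[
\ch_\tau(x+b,y+b')=\ch_\tau(x,y)+b(\tau)-\Sigma b'.
\]
A \emph{mark} at a root $\rho$ is a function $\ch_\rho:C_\rho\to A_\rho$ with $\ch_\rho(y+b')=\ch_\rho(y)-\Sigma b'$. An \emph{$\epsilon$-system} is a system with a mark at each $\epsilon$-root, and a \emph{full system} has a mark at every root. The \emph{charged} nodes are the non-roots and the marked roots.
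\end{definition}

We allow the sequence $\seq{C_\sigma}$ to be a definable proper class. If the whole system is a set we call it a \emph{set system}.

A \emph{section} on a set of nodes picks a point of each of their torsors. A section on all nodes determines a \emph{charge function} $e$, with $e(\tau)\in A_\tau$ the value of $\ch_\tau$ at the chosen points. It also determines an isomorphism with the standard system $S(e)$, which has $C_\sigma=B_\sigma$ and charge function $e$ at the zero section. Moving the section by a flow $\gamma$ changes $e$ to $e+\partial\gamma$.

Systems can be added and subtracted. The torsor of $S\pm S'$ at $\sigma$ consists of the formal expressions $x\pm x'$, with $(x+b)\pm(x'+b')=(x\pm x')+(b\pm b')$. Charges are added or subtracted, and the marked roots are those marked in both systems. The laws of abelian groups hold up to canonical, uniformly definable isomorphisms, and $S(e)\pm S(e')\cong S(e\pm e')$. Relabelling the nodes of $S$ by $\theta$ gives a system $\theta S$.

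\subsection{A symmetric extension}\label{sec:symmetric}

Let $\Cbb$ be the countable poset of finite partial charge functions. Let $W$ be a transitive model of $\ZF$ and let $c$ be $\Cbb$-generic over $W$. Fix $\epsilon$. In this subsection ``charged'' refers to $\epsilon$-systems, and we force only with the part $\Cbb_\epsilon$ of $\Cbb$ on the charged nodes.

The group $\Gamma$ acts on $\Cbb_\epsilon$ by adding boundaries. A name is \emph{supported} by a bush $F$ if it is fixed by $\Gamma_F$. Let $W\seq c_\epsilon\models\ZF$ be the resulting symmetric extension. From now on, names for this forcing are hereditarily symmetric. We have $\dot x^{c+\partial\gamma}=((-\gamma)\dot x)^c$. Since $\Gamma$ is abelian, $\gamma\dot x$ has the same supports as $\dot x$. If $\delta$ is an uncountable cardinal of $W$, the sets of rank below $\delta$ in $W\seq c_\epsilon$ are the values of the names in $W|\delta$.

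For a bush $F$, let $\vis(F)$ consist of the charged nodes in $F$ and the leaves whose parents are in $F$.

\begin{lemma}\label{lem:visible}
A bounded statement about names supported by $F$ is true at $c$ if and only if it is forced by a finite part of $c\rest\vis(F)$.
\end{lemma}

\begin{proof}
Suppose $p$ forces the statement and $q\supseteq p\rest\vis(F)$. It suffices to find $\gamma\in\Gamma_F$ with $\gamma p$ compatible with $q$. Boundaries of flows in $\Gamma_F$ vanish on $\vis(F)$, and we claim that they take arbitrary values on any finite set $H$ of charged nodes outside $\vis(F)$. First set $\gamma(\tau)$ to the required value at each leaf $\tau\in H$. Then correct the boundary at each inner $\sigma\in H$ by adding a flow $a1_\tau$, where $\tau$ is a child of $\sigma$ outside $H$ chosen by (A1).
\end{proof}

\begin{lemma}\label{lem:E}
$W\seq c_\epsilon$ contains a set $\epsilon$-system $E_\epsilon$, with a name supported by $\emptyset$, and $E_\epsilon$ has in $W[c]$ a section $\seq{o_\sigma}$ with charge function $c$. The point $o_\sigma$ has a name $\dot o_\sigma$, supported by any bush containing $\sigma$, with $\dot o_\sigma^{c+\partial\gamma}=o_\sigma+\gamma_\sigma$.
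\end{lemma}

\begin{proof}
At a leaf the torsor is a single point. For inner $\sigma$ and $b\in B_\sigma$ define $o_\sigma+b$ by recursion on height. It is the function on the children $\tau$ of $\sigma$ whose value is $c(\tau)+b(\tau)$ if $\tau$ is a leaf, and otherwise is
\[
\{o_\tau+b':b'\in B_\tau,\ \Sigma b'=c(\tau)+b(\tau)\}.
\]
By induction, different $b$ give different functions, and replacing $c$ by $c+\partial\gamma$ replaces $o_\sigma+b$ by $o_\sigma+\gamma_\sigma+b$. Transfer the structure of $S(c)$ to these sets. The result is unchanged when $c$ is replaced by $c+\partial\gamma$, and everything in its transitive closure is supported by a bush.
\end{proof}

Next we recover the extension from an abstract copy of $E_\epsilon$. Let $S$ be any $\epsilon$-system. A section $z$ on a bush $F$ determines charges on $\vis(F)$, and we call this function its \emph{type} $\tp(z)$. A \emph{term} is a triple $(\dot x,F,x)$, where $\dot x\in W$ is a name supported by $F$ and $x$ is a section of $S$ on $F$. Define
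\[
(\dot x_1,F_1,x_1)\in^*(\dot x_2,F_2,x_2)
\]
to hold if there are a section $z$ on a bush containing $F_1\cup F_2$, and finite flows $\gamma_i$ with $x_i=z+\gamma_i$ on $F_i$, such that a finite part of $\tp(z)$ forces $(-\gamma_1)\dot x_1\in(-\gamma_2)\dot x_2$. Define $=^*$ in the same way. Call the resulting structure $W\seq S$. The definition has fixed complexity and is invariant under isomorphisms of $S$.

Say that $S$ is \emph{regular} if $=^*$ is a congruence, the quotient is extensional, and every $\in^*$-member of a term is $=^*$-equal to a term whose name has smaller rank. In that case $W\seq S$ is well-founded.

\begin{lemma}\label{lem:terms}
If $S\cong S(c)$ as $\epsilon$-systems, by an isomorphism which need not be definable, then $S$ is regular and $W\seq S$ collapses onto $W\seq c_\epsilon$. The collapse $\val$ sends $(\check w,\emptyset,\emptyset)$ to $w$. The map $x_\sigma\mapsto\val(\dot o_\sigma,F,x)$, for $\sigma\in F$, gives an isomorphism $S\cong E_\epsilon$.
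\end{lemma}

\begin{proof}
We may assume $S=S(c)$. Put $\val(\dot x,F,x)=\dot x^{c+\partial\gamma}$ for any finite flow $\gamma$ extending $x$. This is well defined and onto $W\seq c_\epsilon$. If the section $z$ extends to the finite flow $\zeta$, then $\tp(z)\subseteq c+\partial\zeta$. Moreover the $i$th term in the definition of $\in^*$ has value $((-\gamma_i)\dot x_i)^{c+\partial\zeta}$. So by Lemma~\ref{lem:visible} the map $\val$ carries $\in^*$ and $=^*$ to $\in$ and $=$. The remaining assertions follow.
\end{proof}

\subsection{Coding with Prikry sequences}\label{sec:coding}

We now build the inner models $W$. Let $\seq{\kappa_\xi}$ enumerate the measurable cardinals which are not limits of measurables. Give $\kappa_\xi$ its least normal measure and the final segment above $\sup_{\zeta<\xi}\kappa_\zeta$. Put $\nu_\alpha=\sup_{i<\omega}\kappa_{\omega\alpha+i}$, and call $\delta>0$ \emph{good} if $\delta=\sup_{\alpha<\delta}\nu_\alpha$.

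Suppose $\nu=\aleph_\nu$ and $a$ is a finite partial function from $\nu$ to $2$, with G\"odel code $\#a<\nu$. Put $\kappa(\nu,a)=\aleph_{\nu+\omega(1+\#a)+1}$. For $\chi:\nu\to2$ let
\[
R_\chi=\{\kappa(\nu,a):a\subseteq\chi\}.
\]
No $R_\chi$ is covered by finitely many sets $R_{\chi'}$ with $\chi'\ne\chi$.

To each ordinal $\alpha$ we attach three forcings, called \emph{cells}.
\begin{itemize}
\item The \emph{point cell} is $\Prik(\{\kappa_{\omega\alpha+2i}:i<\omega\})$. It adds a set $Y_\alpha$.
\item The \emph{key cell} is the product of $\Prik(\{\kappa_{\omega\alpha+2i+1}:i<\omega\})$ with the atomic forcing which picks a rational. It adds a set $Z_\alpha$ and a rational $d_\alpha$.
\item The \emph{coding cell} is the full-support product of the posets $\mathrm{Add}(\kappa,\kappa^{++})$ for $\kappa$ of the form $\kappa(\nu_\alpha,a)$. It adds generics $h_\kappa$.
\end{itemize}
Let $\Sbb_\delta$ be the finite-support product of the cells at all $\alpha<\delta$. If $G$ is generic and $F\subseteq\delta$, then $G_F$ is the part of $G$ at indices in $F$. The whole product collapses cardinals, but its finite parts behave well.

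\begin{lemma}\label{lem:finite}
Let $F$ be finite.
\begin{enumerate}[(a)]
\item $\Vrm[G_F]$ has the same cardinals and reals as $\Vrm$.
\item Its $\omega$-sequences of ordinals lie in $\Vrm[\seq{Y_\alpha,Z_\alpha}_{\alpha\in F}]$.
\item For each $\kappa=\kappa(\nu,a)$, if $h_\kappa$ is omitted from $G_F$ then $2^\kappa=\kappa^+$ in the extension.
\item If $\delta$ is good and $F\cap\delta=\emptyset$, then $G_F$ adds no sets of rank at most $\delta$ to $\Vrm[G_\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forcing is a finite product of alternating Prikry layers and coding layers. The size of each layer is below the least measurable, or the degree of closure, of the next. So (a), (c) and (d) follow from (P2), Easton's lemma, and Easton's computation of the continuum function. For (b), a coding layer remains closed after forcing with the Prikry layers above it. By Easton's lemma it is distributive after forcing also with all layers below it. Thus the coding layers can be removed one at a time, starting from the top.
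\end{proof}

Let $[Y_\alpha]$ and $[Z_\alpha]$ be the sets of finite modifications of $Y_\alpha$ and $Z_\alpha$ within their intervals. We call their members \emph{variants}. Put $\Gbb=\bigoplus_\omega\mathbb Z$. The \emph{shift} $\sh(u)\in\Gbb$ of a variant $u$ records, for each interval, the number of points added minus the number removed. The shift depends on the base point $Y_\alpha$ or $Z_\alpha$, but a difference $\sh(u)-\sh(u')$ does not. Fix a surjective homomorphism $\pi:\Gbb\to\Qbb$.

A \emph{plan} is a function $f$ on an ordinal with values $f(\alpha)=(\xi,\beta,\beta',\pi_1,\pi_2)$, where $\xi,\beta,\beta'\le\alpha$ and $\pi_1,\pi_2:\Gbb\to\Qbb$ are homomorphisms in $\Vrm$. We call $\xi$ the \emph{label} at $\alpha$. Given $f$ and $G$, let $X_\alpha$ consist of the following tuples:
\begin{itemize}
\item $(0,\xi)$;
\item $(1,v)$, for each $v\subseteq\alpha$ in $\Vrm$;
\item $(2,u)$, for each $u\in[Y_\alpha]\cup[Z_\alpha]$;
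\item $(3,z,u,u',q)$, for $z\in[Z_\alpha]$, $u\in[Y_\beta]$, $u'\in[Y_{\beta'}]$ and
\begin{equation}\label{eq:link}
q=d_\alpha+\pi(\sh z)+\pi_1(\sh u)+\pi_2(\sh u').
\end{equation}
\end{itemize}
By a fixed absolute coding we regard these tuples as functions $\chi:\nu_\alpha\to2$.

Let $f\in\Vrm$ have good domain $\delta$, and put $\Xcal_\delta=\bigcup_{\alpha<\delta}X_\alpha$. A \emph{piece} is a model of the form $\Vrm[\seq{\chi,h\rest R_\chi}_{\chi\in\Xi}]$ with $\Xi\subseteq\Xcal_\delta$ finite. Every piece is contained in $\Vrm[G_F]$ for some finite $F$. Let $\Kcal_\delta$ be the set of bounded subsets of $\delta$ which lie in some piece, and let
\[
W_\delta=\Vrm(\Kcal_\delta)=\bigcup_{\beta\ge\delta}\Lrm\big(\Vrm|\beta\cup\Kcal_\delta\cup\{\Kcal_\delta\}\big).
\]
This is an inner model of $\ZF$ in $\Vrm[G_\delta]$. Each of its elements is definable there from $\Kcal_\delta$, an element of $\Vrm$, and the generators of one piece.

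\begin{lemma}[Homogeneity]\label{lem:homog}
Suppose the finite-support product of some set of cells is forced over a model containing the plan and the data for all other cells. Consider a statement with parameters from that model, which refers to the generic only through the sets $\Kcal_\delta$. Then it is decided by the trivial condition.
\end{lemma}

\begin{proof}
Given two conditions, we find extensions with isomorphic cones, by an isomorphism which preserves every $X_\alpha$ and every piece. We treat separately the finitely many cells on which the conditions are nontrivial.

In a point cell, extend the stems to have equally many points in each interval, shrink to common measure one sets, and apply (P3). This changes no shift.

In a key cell, decide the two rationals $d$ and $d'$. Extend the stems so that the vector $w\in\Gbb$ of differences of their lengths satisfies $\pi(w)=d-d'$. Exchanging the stems and the rationals then preserves $d_\alpha+\pi(\sh z)$ for every variant $z$.

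In a coding cell, flip the bits on which the conditions disagree. These bits form a set in $\Vrm$, so no piece changes.
\end{proof}

\begin{lemma}\label{lem:decode}
Let $c$ be $\Cbb$-generic over $\Vrm[G_\delta]$.
\begin{enumerate}[(a)]
\item Every bounded subset of $\delta$ in $W_\delta$ belongs to $\Kcal_\delta$. Every bounded subset of $\delta$ in $W_\delta[c]$ lies in $P[c]$ for some piece $P$.
\item Let $W_\delta\subseteq N\subseteq W_\delta[c]$, let $\nu=\aleph_\nu<\delta$, and let $\chi:\nu\to2$ be in $N$. Then $\chi\in\Xcal_\delta$ if and only if $N$ contains a sequence of injections $\kappa^{++}\to\Pcal(\kappa)$ indexed by $\kappa\in R_\chi$.
\end{enumerate}
In particular $\Xcal_\delta\in W_\delta$.
\end{lemma}

\begin{proof}
(a) Let $y$ be defined from $\Kcal_\delta$, an element of $\Vrm$, and $\seq{\chi,h\rest R_\chi}_{\chi\in\Xi}$. Choose a finite $F$ containing all indices involved in $\Xi$. Enlarge $\Xi$ by tuples with tag $2$, so that $\Vrm[\Xi]=\Vrm[\seq{Y_\alpha,Z_\alpha}_{\alpha\in F}]$. Put $R=\bigcup_{\chi\in\Xi}R_\chi$. By Lemma~\ref{lem:homog}, each statement $\xi\in y$ is decided over $\Vrm[\Xi]$ by a condition in the coding cells at $F$. If two such conditions are compatible on the coordinates in $R$, then flipping the bits where they disagree fixes $h\rest R$ and $\Kcal_\delta$. So they cannot decide the statement differently. Hence $y\in\Vrm[\Xi][h\rest R]$. The second assertion follows by applying this to nice $\Cbb$-names.

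(b) By (a) and Lemma~\ref{lem:finite}(a), the cardinals of $N$ below $\delta$ are those of $\Vrm$. If $\chi\in\Xcal_\delta$ then $h\rest R_\chi$ provides the injections. Suppose $\chi\notin\Xcal_\delta$. A sequence of injections would lie in $P[c]$, where $P$ is the piece given by some $\Xi$. Choose $\kappa\in R_\chi\setminus\bigcup_{\chi'\in\Xi}R_{\chi'}$. By Lemma~\ref{lem:finite}(c) there is no injection $\kappa^{++}\to\Pcal(\kappa)$ in $P[c]$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
If $\delta<\delta'$ are good and $f\in\Vrm$ has domain $\delta'$, then $W_\delta\subseteq W_{\delta'}$ and $W_\delta|\delta=W_{\delta'}|\delta$.
\end{lemma}

\begin{proof}
Each piece for $\delta'$ is contained in $P[G_F]$, with $P$ a piece for $\delta$ and $F$ a finite subset of $[\delta,\delta')$. By Lemmas~\ref{lem:finite}(d) and~\ref{lem:intersect}, $\Kcal_\delta$ is the set of members of $\Kcal_{\delta'}$ bounded in $\delta$. Thus $W_\delta\subseteq W_{\delta'}$.

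By induction on rank it remains to show that if $x\in W_{\delta'}$ and $x\subseteq W_\delta|\alpha$ with $\alpha<\delta$, then $x\in W_\delta$. By homogeneity $x\in\Vrm[G_{\delta\cup F}]$ for some finite $F$. So $x\in\Vrm[G_\delta]$ by Lemma~\ref{lem:finite}(d).

Let $g$ be generic over $\Vrm[G_{\delta'}]$ for the finite-condition collapse to $\omega$ of a large set in $W_\delta$. In $W_\delta[g]$ choose variants $\tilde Y_\beta\in[Y_\beta]$ for all $\beta<\delta$. If shifts are measured from these new base points, then \eqref{eq:link} stays true for $\alpha\in[\delta,\delta')$ provided each $d_\alpha$ is translated by a suitable rational. The sequence of these rationals lies in $\Vrm[G_\delta][g]$, so the translation is an automorphism of the forcing there. Let $\tilde G$ be the translated version of $G_{[\delta,\delta')}$.

Then $(g,\tilde G)$ is generic over $\Vrm[G_\delta]$ for a poset in $W_\delta$. The model $W_\delta[g,\tilde G]$ can compute the sets $X_\alpha$ for $\alpha<\delta'$, and from these and $\Kcal_\delta$ it computes $\Kcal_{\delta'}$. So it contains $x$. Lemma~\ref{lem:intersect} gives $x\in W_\delta$.
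\end{proof}

For a plan $f\in\Vrm$ with good domain $\delta$, write $M_\epsilon^f=(W_\delta\seq c_\epsilon)|\delta$, computed in an extension by $\Sbb_\delta\times\Cbb$. By stability, extending the plan gives a rank extension of $M^f_\epsilon$, and unions of chains of plans give unions of models.

\begin{lemma}\label{lem:generic}
For each $k$ there is a class $\Ccal_k$ of plans with good domains, definable in $\Vrm$ without parameters, such that:
\begin{enumerate}[(a)]
\item every plan has arbitrarily long extensions in $\Ccal_k$;
\item $\Ccal_k$ is closed under unions of chains;
\item if $f\subseteq f'$ are in $\Ccal_k$, then $M^f_\epsilon\prec_{\Sigma_k}M^{f'}_\epsilon$ is forced for both $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Ccal_0$ contain all plans with good domains. Let $\Ccal_{k+1}$ consist of the $f\in\Ccal_k$ such that $M^f_\epsilon\prec_{\Sigma_{k+1}}M^{f'}_\epsilon$ is forced for both $\epsilon$ and all extensions $f'\in\Ccal_k$. Then (c) is immediate, and (b) follows by induction because any parameter in the union of a chain appears at some stage.

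For (a), start with $f_0\in\Ccal_k$ and build a chain $\seq{f_i:i<\omega}$ in $\Ccal_k$. Let $\delta_i$ be the domain of $f_i$. List the tasks $(\epsilon,p,\dot x,\phi)$, where $p\in\Sbb_{\delta_i}\times\Cbb$, $\phi$ is $\Sigma_{k+1}$, and $\dot x$ ranges over a set of $\Sbb_{\delta_i}\times\Cbb$-names for all elements of $M^{f_i}_\epsilon$. Go through the list, taking unions at limits. At each task, if the current plan has an extension $f'\in\Ccal_k$ such that $p$ forces $M^{f'}_\epsilon\models\phi(\dot x)$, pass to one. Let $f_{i+1}$ be the result, and put $f=\bigcup_if_i$.

Suppose $f'\in\Ccal_k$ extends $f$ and, in some generic extension, $M^{f'}_\epsilon\models\phi(x)$ with $x\in M^{f_i}_\epsilon$. By homogeneity this is forced by a condition $p$ in the generic for $\Sbb_{\delta_i}\times\Cbb$. The corresponding task was therefore fulfilled. As $\Sigma_{k+1}$ formulae persist upward along $\Ccal_k$, we get $M^f_\epsilon\models\phi(x)$. Thus $f\in\Ccal_{k+1}$.
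\end{proof}

\subsection{The two models}\label{sec:models}

Choose $r$ so large that every $\delta$ with $\Vrm|\delta\prec_{\Sigma_r}\Vrm$ is good and is closed under the following two definable operations. The first takes a plan and an ordinal to the least extension of the plan in $\Ccal_n$ whose domain exceeds the ordinal. The second takes a plan with good domain $\eta$ to the least $\beta\ge\eta$ for which it is forced that
\begin{equation}\label{eq:beta}
W_\eta|\eta\subseteq\Lrm_\beta\big(\Vrm|\beta\cup\Kcal_\eta\cup\{\Kcal_\eta\}\big).
\end{equation}
Let $\lambda_l$ be the $\omega(l+1)$-th such $\delta$, and let $\lambda=\sup_{l<\omega}\lambda_l$. Since $\Vrm|\lambda\prec_{\Sigma_r}\Vrm$, the sequence $\seq{\lambda_l}$ is definable in $\Vrm|\lambda$ without parameters. Since $\lambda_l$ has cofinality $\omega$, every plan in $\Vrm|\lambda_l$ extends to a member of $\Ccal_n$ with domain exactly $\lambda_l$.

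Call the indices $\lambda_j$ \emph{special}. We force with the product of three posets.
\begin{itemize}
\item The first is $\Prik(D)$, where $D$ consists of all the measurables in the special key cells. It adds $\vec Z=\seq{Z_{\lambda_j}:j<\omega}$.
\item The second is the finite-support product of all cells below $\lambda$ other than the special key cells.
\item The third is $\Cbb$, which adds $c$.
\end{itemize}
Let $G$ be the generic for the first two. The rationals $d_{\lambda_j}$ have not been chosen. However we choose them, (P1) shows that $G_{\lambda_l}$ becomes $\Sbb_{\lambda_l}$-generic over $\Vrm$ for each $l$, and $c$ is generic over $\Vrm[G]$.

Enumerate the nodes as $\seq{\sigma_j:j<\omega}$, with parents before children, and put $\Lambda_l=\{\sigma_j:j<l\}$. Fix surjective homomorphisms $\varpi_\sigma:\Gbb\to B_\sigma$. In $\Vrm[\vec Z]$ we define a plan $f$ on $\lambda$. Let $f\rest\lambda_0$ be the least member of $\Ccal_n$ with domain $\lambda_0$. Let $f\rest\lambda_{j+1}$ be the least member of $\Ccal_n$ with domain $\lambda_{j+1}$ which extends $f\rest(\lambda_j+1)$. The entry $f(\lambda_j)=(\xi,\beta,\beta',\pi_1,\pi_2)$ is as follows.
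\begin{itemize}
\item Put $\beta'=\lambda_j$ and $\pi_2(t)=-\Sigma\varpi_{\sigma_j}(t)$.
\item If $\sigma_j$ has parent $\sigma_i$, put $\beta=\lambda_i$ and $\pi_1(t)=\varpi_{\sigma_i}(t)(\sigma_j)$. If $\sigma_j$ is a root, put $\beta=\lambda_j$ and $\pi_1=0$.
\item The labels list the points of $\vec Z$. Fix a recursive bijection $j\mapsto(j',i,k)$ from $\omega\setminus\{0\}$ to $\omega^3$ with $j'<j$. Let $\xi$ be the $k$th point of $Z_{\lambda_{j'}}$ in its $i$th interval, and let $\xi=0$ when $j=0$.
\end{itemize}
Each $f\rest\lambda_l$ depends on only finitely many ordinals, so it belongs to $\Vrm$.

Given a charge function $e$ on all nodes, set $d_{\lambda_j}=e(\sigma_j)$ and write $W_l(e)$ for the resulting model $W_{\lambda_l}$. It depends only on $e\rest\Lambda_l$. Put
\[
M_\epsilon(e)=\bigcup_{l<\omega}\big(W_l(e)\seq c_\epsilon\big)|\lambda_l.
\]
Our two models and their common ground are
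\[
M_\epsilon=M_\epsilon(c)\quad(\epsilon<2),\qquad W=\bigcup_{l<\omega}W_l(c)|\lambda_l.
\]
Thus $M_\epsilon$ is the set of values of the $\Cbb_\epsilon$-names in $W$, and the lemmas of Section~\ref{sec:symmetric} apply to it level by level.

\begin{lemma}\label{lem:define}
$W$ is definable in $M_0$ and $M_1$ by a single formula without parameters. So is a full system $T\cong S(c)$ whose torsors belong to $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decode}(b) both models define $\Xcal=\bigcup_l\Xcal_{\lambda_l}$. From the tuples with tag $1$ they define $\Vrm|\lambda$, and hence $\seq{\lambda_l}$ and the intervals. From the special labels they then define $\vec Z$.

Let the torsor of $T$ at $\sigma_j$ be $[Y_{\lambda_j}]$, with $u$ and $u'$ identified when $\varpi_{\sigma_j}(\sh u-\sh u')=0$. Let $\ch_{\sigma_j}$ send the classes of $u$ and $u'$ to the rational $q$ with $(3,Z_{\lambda_j},u,u',q)\in X_{\lambda_j}$; at a root this does not depend on $u$. By \eqref{eq:link} this is a full system, and the section given by the $Y_{\lambda_j}$ has charge function $c$.

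To define $W$, we claim that a set of ordinals $y\in M_\epsilon$ lies in $W$ if and only if every real of $\Lrm_\lambda[y,v,\bar z]$ is in $\Vrm$, for all sets of ordinals $v\in\Vrm|\lambda$ and all finite tuples $\bar z$ of variants. One direction is Lemma~\ref{lem:finite}(a). For the other, suppose $y\notin W$. By Lemma~\ref{lem:decode}(a), $y\in\Vrm[G_F][c]$ for some finite $F$, and $y\notin\Vrm[G_F]$ by Lemma~\ref{lem:intersect}. As $\Cbb$ is countable, there is a countable $w\in\Vrm[G_F]$ with $y\cap w\notin\Vrm[G_F]$: for each condition which leaves part of a name for $y$ undecided, put an undecided ordinal into $w$. By Lemma~\ref{lem:finite}(b), $w$ has an enumeration in some $\Lrm_\lambda[v,\bar z]$. So $\Lrm_\lambda[y,v,\bar z]$ contains a real not in $\Vrm$. This proves the claim.

The sets $\Kcal_{\lambda_l}$ are thus uniformly definable. By the choice of $r$, $W$ is the union of the right-hand sides of \eqref{eq:beta} for $\eta=\lambda_l\le\beta<\lambda$.
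\end{proof}

\begin{theorem}\label{thm:axioms}
$M_\epsilon\models\ZF_n$.
\end{theorem}

\begin{proof}
Each $M_\epsilon|\lambda_l$ is a level of a model of $\ZF$ and is an element of $M_\epsilon$. By Lemma~\ref{lem:generic} these levels form a $\Sigma_n$-elementary chain. This gives $\Sigma_n$-Collection and all axioms of $\Zsf$ except Separation.

Fix $l_0$, a formula $\phi$ of quantifier rank $m_0$, and $a,\bar x\in M_\epsilon|\lambda_{l_0}$. Put
\[
X=\{w\in a:M_\epsilon\models\phi(w,\bar x)\},\qquad N=W_{l_0}(c)\seq c_\epsilon,\qquad N'=\Vrm[G_{\lambda_{l_0}}][c].
\]
We must show $X\in N$. By homogeneity $X\in N'[\vec Z]$, so $X\in N'$ by (P2). Let $g$ be generic over $\Vrm[G][c]$ for the finite-condition collapse to $\omega$ of a large set in $N$. In the following claims $l\ge l_0$, and $e,e'$ are charge functions on all nodes which lie in $N'[g]$.

\smallskip
\emph{Claim 1. If $\gamma\in\Gamma_{\Lambda_l}$, then $M_\epsilon(e)$ and $M_\epsilon(e+\partial\gamma)$ have the same level $\lambda_l$ and satisfy the same formulae with parameters from it.}

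Choose $t_j\in\Gbb$ with $\varpi_{\sigma_j}(t_j)=\gamma_{\sigma_j}$, taking $t_j=0$ whenever $\gamma_{\sigma_j}=0$. For the finitely many nonzero $t_j$, replace $Y_{\lambda_j}$ by a variant of shift $t_j$. Then translate each $d_\alpha$ so that \eqref{eq:link} defines the same set as before. At special indices this replaces $e$ by $e+\partial\gamma$. At the other indices it is an automorphism of the forcing, defined in $\Vrm[\vec Z]$, which is trivial below $\lambda_l$.

We have found another generic $G'$ for the cells from $\lambda_l$ onward, other than the special key cells, over $\Vrm[G_{\lambda_l}][\vec Z][c][g]$. The model $M_\epsilon(e)$ computed from $G$ equals the model $M_\epsilon(e+\partial\gamma)$ computed from $G'$. By homogeneity, the truth values in question do not depend on which generic is used. This proves Claim 1.

\smallskip
Write $e\sim_{l,m}e'$ if there is a flow $\gamma$, possibly infinite, with $\gamma_\sigma=0$ for $\sigma\in\Lambda_l$, such that $\zeta=e'-e-\partial\gamma$ vanishes on $\Lambda_l$ and on all nodes of height below $m$. This relation is symmetric, and it implies $e\rest\Lambda_l=e'\rest\Lambda_l$.

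\smallskip
\emph{Claim 2. If $e\sim_{l,m}e'$, then $M_\epsilon(e)$ and $M_\epsilon(e')$ agree on formulae of quantifier rank at most $m$ with parameters from their common level $\lambda_l$.}

We induct on $m$, the case $m=0$ being clear. Let $\gamma$ and $\zeta$ witness $e\sim_{l,m+1}e'$. Suppose $M_\epsilon(e)\models\psi(w,\bar y)$, where $\psi$ has rank $m$, the parameters $\bar y$ lie below $\lambda_l$, and $w$ lies below $\lambda_{l'}$ for some $l'\ge l$.

Each $\sigma\in\Lambda_{l'}$ with $\zeta(\sigma)\ne0$ lies outside $\Lambda_l$ and has height at least $m+1$. By (A1) choose a child $\tau_\sigma\notin\Lambda_{l'}$ of $\sigma$ with $\zeta(\sigma)\in A_{\tau_\sigma}$. Let $\eta=-\sum_\sigma\zeta(\sigma)1_{\tau_\sigma}$. Then $\zeta-\partial\eta$ vanishes on $\Lambda_{l'}$ and on all nodes of height below $m$. Let $\gamma'\in\Gamma_{\Lambda_l}$ be the sum of $\eta$ and the components $\gamma_\sigma$ for $\sigma\in\Lambda_{l'}$. Then $e\sim_{l',m}e'-\partial\gamma'$.

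By induction $M_\epsilon(e'-\partial\gamma')\models\psi(w,\bar y)$. By Claim 1, $M_\epsilon(e')\models\exists w\,\psi(w,\bar y)$. This proves Claim 2.

\smallskip
In $N[g]$ choose a section of $E_\epsilon$ on all nodes which agrees with $\seq{o_\sigma}$ on $\Lambda_{l_0}$. It differs from $\seq{o_\sigma}$ by a flow $\gamma$, so its charge function $e\in N[g]$ equals $c+\partial\gamma$ on the charged nodes. Extend $e$ to the unmarked roots. Use the value of $c+\partial\gamma$ at the finitely many which lie in $\Lambda_{l_0}$ or have height below $m_0$, and use $0$ at the rest. Then still $e\in N[g]$, and $c\sim_{l_0,m_0}e$. By Claim 2,
\[
X=\{w\in a:M_\epsilon(e)\models\phi(w,\bar x)\}.
\]

Now proceed as in Lemma~\ref{lem:stable}. In $N[g]$ choose base points $\tilde Y_\beta$ for $\beta<\lambda_{l_0}$, keeping the finitely many special ones unchanged. Translate the non-special $d_\alpha$ for $\alpha\ge\lambda_{l_0}$ accordingly. Let $\tilde G$ be the resulting version of the part of $G$ from $\lambda_{l_0}$ onward, including the rest of $\vec Z$. Then $(g,\tilde G)$ is generic over $N'$ for a poset in $N$.

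The model $N[g,\tilde G]$ contains $f$ and $e$, so it can compute all the $W_l(e)|\lambda_l$. It also contains $E_\epsilon$, so by Lemma~\ref{lem:terms} it can compute $M_\epsilon(e)$. Hence it contains $X$, and $X\in N$ by Lemma~\ref{lem:intersect}.
\end{proof}

\subsection{Semantic non-tightness of \texorpdfstring{$\ZF_n$}{ZFn}}

Suppose $S\in M_\epsilon$ is a regular set system, marked on either family of roots. Then the collapse of $W\seq S$ is definable in $M_\epsilon$. Indeed, its restriction to terms with names in $W|\alpha$ is computed by a set recursion in one of the models $W_l(c)\seq c_\epsilon$, and so is an element of $M_\epsilon$.

For an $\epsilon$-system $S$ define the $(1-\epsilon)$-system
\[
S^\dagger=T+\theta(S-T).
\]
There is a canonical isomorphism $S^{\dagger\dagger}\cong S$. Since $E_\epsilon$ and $T$ are both isomorphic to $S(c)$, their difference is isomorphic to $S(0)$. Hence $E_\epsilon^\dagger\cong S(c)$ as a $(1-\epsilon)$-system. By Lemmas~\ref{lem:terms} and~\ref{lem:define},
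\[
\Ical_\epsilon=W\seq{E_\epsilon^\dagger}
\]
is an interpretation of $M_{1-\epsilon}$ in $M_\epsilon$, with parameter $E_\epsilon$.

\begin{theorem}\label{thm:param}
$\Ical_0$ and $\Ical_1$ form a bi-interpretation of $M_0$ with $M_1$, and $M_0\ne M_1$.
\end{theorem}

\begin{proof}
Work in $M_0$; the other side is symmetric. By Lemma~\ref{lem:terms}, check names give a definable isomorphism between $W$ and the $W$ of $\Ical_0$. It carries $T$ to the $T$ of $\Ical_0$. The names $\dot o_\sigma$ give a definable isomorphism between $E_0^\dagger$ and the $E_1$ of $\Ical_0$. So the interpretation $\Ical_1$, carried out inside $\Ical_0$, is definably isomorphic to $W\seq{E_0^{\dagger\dagger}}$ and hence to $W\seq{E_0}$. The collapse of this last structure is a definable isomorphism onto $M_0$.

Let $c_0$ be the $\Cbb_0$-part of $c$. Then $M_0\subseteq\Vrm[G][c_0]$. From $c_0$ and $E_1$ one computes the values of $c$ at all $1$-roots, so $E_1\notin M_0$.
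\end{proof}

\begin{corollary}
$\ZF_n$ is not semantically tight. \qed
\end{corollary}

\section{Non-tightness in set theory}\label{sec:nontight}

Two tasks remain: to find a sentence separating $M_0$ from $M_1$, and to remove the parameters $E_\epsilon$. For both we show that $E_\epsilon$ is nearly determined by its bottom layer.

If $\sigma$ has height $1$, each point $x\in C_\sigma$ of a system has a sequence of \emph{leaf charges} $\seq{\ch_\tau(x)}_\tau$, indexed by the children of $\sigma$. This sequence determines $x$. Call a system \emph{matching} if at each such $\sigma$ it has the same set of sequences of leaf charges as $T$. Call it \emph{flat} if at each such $\sigma$ it has a point $0_\sigma$ whose leaf charges are all zero. The systems $E_\epsilon$ are matching, and the difference of two matching systems is flat.

\subsection{Flat systems}

Work with $\Cbb_\epsilon$ and its charged nodes. Let $U\in M_\epsilon$ be a flat set system, with a name $\dot U$ supported by a bush $F_0$. For bushes $F\supseteq F_0$ put
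\[
\Delta_F=\{\gamma\in\Gamma_{F_0}:\gamma(\tau)=0\text{ for all leaves }\tau,\text{ and }\partial\gamma=0\text{ on the charged nodes of }F\}.
\]
If $\gamma\in\Delta_F$, then $\dot U^{c+\partial\gamma}=U$ and $c+\partial\gamma$ agrees with $c$ on $\vis(F)$. So by Lemma~\ref{lem:visible}:
\begin{equation}\label{eq:same}
\parbox{0.8\textwidth}{bounded statements about names supported by $F$ have the same truth value at $c$ and at $c+\partial\gamma$, for all $\gamma\in\Delta_F$.}
\end{equation}

\begin{lemma}\label{lem:rigid}
If $\dot u^c$ is a point of $U$, then there is a bush $F'$ such that $\dot u^{c+\partial\gamma}=\dot u^c$ for all $\gamma\in\Delta_{F'}$.
\end{lemma}

\begin{proof}
Let $u=\dot u^c\in C_\sigma$, and let $F\supseteq F_0$ support $\dot u$. By \eqref{eq:same}, for $\gamma\in\Delta_F$ we can write $\dot u^{c+\partial\gamma}=u+\Phi(\gamma)$ with $\Phi(\gamma)\in B_\sigma$. This equation is a bounded statement about $(-\gamma)\dot u$, $\dot u$ and $\dot U$, so it also holds at $c+\partial\gamma'$ for each $\gamma'\in\Delta_F$. Hence $\Phi:\Delta_F\to B_\sigma$ is a homomorphism. It vanishes on $\Delta_F\cap\Gamma_F$. Write $\Phi_\tau$ for its coordinate at a child $\tau$ of $\sigma$.

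We induct on the height of $\sigma$. At height $0$ there is nothing to prove. At height $1$ the point $u$ is determined by its leaf charges, and at height $2$ by the charges $\ch_\tau(u,0_\tau)$. These are preserved by \eqref{eq:same}, so $\Phi=0$.

Suppose $\sigma$ has height at least $3$. For each child $\tau$ pick a name $\dot v$ for a point of $C_\tau$. By induction there is a bush $F_\tau\supseteq F$ which supports $\dot v$ and is such that $\Delta_{F_\tau}$ fixes its value. By \eqref{eq:same} this group also preserves $\ch_\tau(\dot u,\dot v)$. Therefore
\begin{equation}\label{eq:coordinate}
\Phi_\tau\text{ vanishes on }\Delta_{F_\tau}.
\end{equation}
Only finitely many children $\tau$ satisfy $\tau\in F$ or $\theta\tau\in F$. Let $F'$ be the union of $F$ and their bushes $F_\tau$. It suffices to prove that $\Phi_\tau$ vanishes on all of $\Delta_F$ for every other child $\tau$.

Fix such a $\tau$ and $\gamma\in\Delta_F$. Let $\eta\in F_\tau\setminus F$ be a charged node with $q=\partial\gamma(\eta)\ne0$. We will add to $\gamma$ an element of $\ker\Phi_\tau$ which cancels the boundary at $\eta$ and changes it at no other node of $F_\tau$. After finitely many such steps $\gamma$ lies in $\Delta_{F_\tau}$, and \eqref{eq:coordinate} finishes the proof.

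If $\eta$ has height at least $2$, add $q1_{\eta'}$, where $\eta'\notin F_\tau$ is a child of $\eta$ with $q\in A_{\eta'}$. This flow is in $\Delta_F\cap\Gamma_F$.

If $\eta$ has height $1$, then $q=\gamma(\eta)$. So the parent $\mu$ of $\eta$ is not in $F_0$. Add $q1_{\eta'}-q1_\eta\in\Delta_F$, where $\eta'\notin F_\tau$ is a child of $\mu$ with $q\in A_{\eta'}$. If $\mu\notin F$, this flow is in $\Gamma_F$. Suppose $\mu\in F$, and for $a\in A_\eta$ consider
\[
\psi(a)=\Phi_\tau(a1_{\eta'}-a1_\eta),
\]
where $\eta'\notin F_\tau$ is any child of $\mu$ with $a\in A_{\eta'}$. By \eqref{eq:coordinate} the choice of $\eta'$ does not matter, and so $\psi:A_\eta\to A_\tau$ is a homomorphism. The node $\tau$ has height at least $2$, and all ancestors of $\eta$ lie in $F$, which contains neither $\tau$ nor $\theta\tau$. By (A2), $\psi=0$.
\end{proof}

\begin{corollary}\label{cor:sentence}
The sentence ``there is a matching set $0$-system'' is true in $M_0$ and false in $M_1$.
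\end{corollary}

\begin{proof}
In $M_0$ it is witnessed by $E_0$. Suppose $S\in M_1$ is a witness. Let $F_0$ support a name for $S$, and apply Lemma~\ref{lem:rigid} to $U=S-E_1$. Choose a $0$-root $\rho\notin F_0$ and a name $\dot x$ for a point of $S$ at $\rho$. Let $F$ support $\dot x$ and $\dot o_\rho$, and be large enough that $\Delta_F$ fixes the value of $\dot x-\dot o_\rho$.

Take a child $\tau\notin F$ of $\rho$, and let $\gamma$ be the flow with value $1$ at $\tau$ and $0$ elsewhere. As $\rho$ is not charged for $\Cbb_1$ and $\tau$ is not a leaf, $\gamma\in\Delta_F$. Passing to $c+\partial\gamma$ moves $\dot o_\rho$ by $\gamma_\rho$, so it moves $\dot x$ by $\gamma_\rho$. It therefore changes the value of the mark of $S$ at $\dot x$ by $-1$. This contradicts \eqref{eq:same}.
\end{proof}

\begin{corollary}\label{cor:small}
If $U\in M_\epsilon$ is a flat set system, then for some $\alpha$ there is in $M_\epsilon$ a surjection from a subset of $W|\alpha\times\Pcal(\Vrm_\omega)$ onto the set of points of $U$.
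\end{corollary}

\begin{proof}
Choose $\alpha>\omega$ so that every point of $U$ has a name in $W|\alpha$. Given a name $\dot u\in W|\alpha$, a bush $F\supseteq F_0$ supporting it, and $t\subseteq\Vrm_\omega$, consider the sections $x$ of $E_\epsilon$ on $F$ which have type $t$ and agree with $\seq{o_\sigma}$ on $F_0$. If there are such sections and $\val(\dot u,F,x)$ is the same point of $U$ for all of them, send $((\dot u,F),t)$ to that point. This map is definable in $M_\epsilon$, so it is a set.

To see that it is onto, take $F$ large enough for Lemma~\ref{lem:rigid} and let $t=c\rest\vis(F)$. Each of the sections considered then differs from $\seq{o_\sigma}_{\sigma\in F}$ by a flow in $\Delta_F$.
\end{proof}

\subsection{Non-tightness of \texorpdfstring{$\ZF_n$}{ZFn}}

Let $\Pcal_\epsilon$ be the class of matching set $\epsilon$-systems $S\in M_\epsilon$ for which $S^\dagger$ is regular. It is definable in $M_\epsilon$ without parameters, and it contains $E_\epsilon$.

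\begin{lemma}\label{lem:embed}
There is a formula which, for each $S\in\Pcal_\epsilon$ and suitable parameters, defines in $M_\epsilon$ an isomorphism of $W\seq{S^\dagger}$ with a transitive part of $\Ical_\epsilon$.
\end{lemma}

\begin{proof}
Take $\epsilon=0$ and identify $\Ical_0$ with $M_1$. By Theorem~\ref{thm:param} and Separation, a subset of a set of either model which is definable in the other model belongs to the first. Check names definably identify the two copies of $W$. It follows that the models have the same $\Pcal(\Vrm_\omega)$, and that one formula identifies their copies of $Q_\alpha=W|\alpha\times\Pcal(\Vrm_\omega)$ for all $\alpha$. It also follows that every relation on $Q_\alpha$ in $M_0$ belongs to $M_1$.

The $0$-system $U=S-E_0$ is flat. Use Corollary~\ref{cor:small} to pull its equality, actions and charges back to relations on some $Q_\alpha$. These relations lie in $M_1$, where their quotient is a set system $U'$. With the surjection as a parameter, $M_0$ defines an isomorphism between $U$ and the system $U'$ of $\Ical_0$. Hence it defines isomorphisms
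\[
S^\dagger\cong E_0^\dagger+\theta U\cong E_1+\theta U'.
\]
The system on the right is a regular set system of $\Ical_0$. So $\Ical_0$ defines the collapse of $W\seq{E_1+\theta U'}$ onto a transitive class, and composing gives the embedding. Only the parameters in this definition depend on $S$.
\end{proof}

\begin{theorem}\label{thm:free}
$M_0$ and $M_1$ are bi-interpretable without parameters.
\end{theorem}

\begin{proof}
Work in $M_\epsilon$. For $S,S'\in\Pcal_\epsilon$, an \emph{arrow} $S\to S'$ is an isomorphism of $W\seq{S^\dagger}$ with a transitive part of $W\seq{S'^\dagger}$ which is defined by the formula of Lemma~\ref{lem:embed} with some parameters. Quantification over arrows is first-order. All these structures are extensional and truly well-founded, so arrows preserve the values of terms under the Mostowski collapse, computed externally.

Define an interpretation $\hat\Ical_\epsilon$ whose objects are the pairs $(S,t)$, with $S\in\Pcal_\epsilon$ and $t$ a term of $W\seq{S^\dagger}$. Declare $(S_1,t_1)$ equal to, or a member of, $(S_2,t_2)$ if there are arrows $S_1\to S'$ and $S_2\to S'$ under which the images of $t_1$ and $t_2$ are so related. No parameters are used. Every $S$ has an arrow to $E_\epsilon$, so these relations hold exactly when they hold of the collapsed values. Moreover $t\mapsto(E_\epsilon,t)$ induces a definable isomorphism $\Ical_\epsilon\cong\hat\Ical_\epsilon$.

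By Theorem~\ref{thm:param}, $\hat\Ical_0$ and $\hat\Ical_1$ form a bi-interpretation. As noted in Section~\ref{sec:review}, its isomorphisms are then definable without parameters.
\end{proof}

Theorems~\ref{thm:axioms} and~\ref{thm:free} and Corollary~\ref{cor:sentence} prove Main Theorem~\ref{main:models}.

\begin{proof}[Proof of Main Theorem~\ref{main:equiv}]
Assume (1). Then $\ZFC+\PCM$ has a countable model which also satisfies $\GCH+\Vrm=\HOD$, for instance one of the form $\Lrm[\mathcal U]$ \cite{Mitchell74}. Given $n$, carry out the construction over this model. The interpretations, the isomorphisms and the separating sentence are given by standard formulae. So the complete theories of $M_0$ and $M_1$, viewed from outside, are distinct bi-interpretable extensions of $\ZF_n$. This proves (2).

The implications from (2) to (3) and from (3) to (4) hold for any theory. If (1) fails, then by Main Theorem~\ref{main:solid} every sufficiently large $\ZF_n$ proves $\Cov$ and is solid, so (4) fails.
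\end{proof}

\section{Final remarks}\label{sec:final}

The two halves of the proof meet at Lemma~\ref{lem:almostOD}. In a model with a cofinal $\omega$-sequence of ordinals, an unbounded quantifier can be traded for an $\omega$-sequence of ordinal parameters. Under covering, these sequences can be traded in turn for parameters of bounded rank. Our models defeat the second step with Prikry sequences of unbounded rank, and by Theorem~\ref{thm:solid} something of the kind is unavoidable.

Main Theorem~\ref{main:equiv} concerns the hierarchy as a whole. We have not tried to minimize the amount of Collection in Section~\ref{sec:covering}, nor to match the two halves level by level.

\begin{question}
For a given $n$, what is the exact strength of the assertion that $\ZF_n$ is not tight?
\end{question}

Our construction relies on finite supports, and by Glazer's argument some failure of Choice is necessary. We do not know how much Choice it takes to restore tightness.

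\begin{question}
Is $\ZF_n$ plus Dependent Choice tight for large $n$?
\end{question}

\end{document}
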